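\documentclass[11pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coh}{coh}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\kk}{\Bbbk}
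\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tW}{\widetilde W}
\newcommand{\bt}{{\bm\tau}}
\newcommand{\bbt}{{\bar{\bm\tau}}}
\newcommand{\alc}{\mathfrak a}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\newcommand{\fmod}{\text{-}\mathrm{mod}}

\title{DAHAs of Type $C^\vee C_n$ and Resolved Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chalykh and Ryan identified the spherical double affine Hecke algebra of type $C^\vee C_n$, for $q=1$ and generic complex parameters, with the coordinate ring of a character variety. We describe the whole algebra, for all parameters, every root of unity $q$ and every characteristic, as the global sections of an acyclic Azumaya algebra on a resolution of that variety. We determine exactly when this gives a derived equivalence, and construct a larger algebra for which it always does.
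\end{abstract}

\section{Introduction}

When a Cherednik algebra has a large centre, that centre tends to be the ring of functions on a moduli space of matrices. Etingof and Ginzburg \cite{EG} discovered this for rational Cherednik algebras, and Oblomkov \cite{Obl} proved it for the double affine Hecke algebra (DAHA) of type $\GL_n$. Etingof, Gan and Oblomkov \cite[Conjecture 5.1.1]{EGO} predicted an analogue for the star-shaped affine Dynkin diagrams. The diagram $\widetilde D_4$ gives the DAHA $\cH_{q,\bt}$ of type $C^\vee C_n$, and this case was settled by Chalykh and Ryan.

To recall their result, write $\bt=(k_0,k_n,t,u_0,u_n)$ and $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(k_0,u_0,u_n,k_n)$. For $i\le3$, let $C_i\subseteq\GL_{2n}(\CC)$ be the semi-simple class with eigenvalues $-\kappa_i^{-1},\kappa_i$, each of multiplicity $n$. Let $C_4$ be the one with eigenvalues $-k_n^{-1},\,k_nt^{-2},\,k_nt^{2n-2}$ of multiplicities $n,n-1,1$. Set
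\begin{equation}\label{eq:char}
\cM_n=\{A_i\in C_i: A_1A_2A_3A_4=1\}/\!\!/\GL_{2n}(\CC).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{CR}}]\label{thm:CR}
If the entries of $\bt\in(\CC^*)^5$ are multiplicatively independent, then $e_\tau\cH_{1,\bt}e_\tau\cong\CC[\cM_n]$, where $e_\tau$ is the Hecke symmetriser.
\end{theorem}

For such parameters, $\cM_n$ is smooth and $\cH_{1,\bt}$ is Morita equivalent to its centre. At special parameters both statements can fail, and the centre no longer determines the representation theory. We show that the algebra is then described by a resolution of the character variety.

To allow eigenvalues to collide, we use the quiver model of \cite{CBS}. For a commutative ring $\kk$ and $\bt\in(\kk^\times)^5$, let $\cR_\bt$ be the $\kk$-scheme of matrices $x_i\in\Mat_{2n\times n}$, $y_i\in\Mat_{n\times2n}$ ($1\le i\le4$), $x_\infty\in\Mat_{n\times1}$ and $y_\infty\in\Mat_{1\times n}$ satisfying
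\begin{equation}\label{eq:quiver}
\begin{gathered}
(1+x_1y_1)(1+x_2y_2)(1+x_3y_3)(1+x_4y_4)=\kappa_1\kappa_2\kappa_3\kappa_4,\qquad 1+y_ix_i=-\kappa_i^2\quad(i\le3),\\
1+y_4x_4=-k_n^2t^{-2}(1+x_\infty y_\infty),\qquad 1+y_\infty x_\infty=t^{2n}.
\end{gathered}
\end{equation}
The group $G=\GL_{2n}\times\GL_n^4$ acts by change of bases. Put $\cM_\bt=\Spec\kk[\cR_\bt]^G$. Over $\CC$, this is \eqref{eq:char} whenever the eigenvalues listed for each $C_i$ are distinct. Let $\tM_\bt$ be the GIT quotient for any generic stability condition (see \S\ref{ss:stab}). It is smooth over $\kk$, and is a moduli space of filtered local systems in the sense of \cite{Yam}.

Let $\xi\in\CC$ be a root of unity, let $\ell$ be the order of $q=\xi^2$, and set
\[
R_\xi=\ZZ[\xi,1/\ell][\bt^{\pm1}],\qquad q^{1/2}=\xi .
\]
Any commutative ring with five chosen units is an $R_1$-algebra. Any field with five chosen units and a chosen root of unity $q^{1/2}$ is an $R_\xi$-algebra for some $\xi$. With $\iota=1$ for odd $\ell$ and $\iota=\xi^{\ell/2}$ for even $\ell$, define
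\[
\bbt=(\xi^\ell\iota k_0^\ell,\ \iota k_n^\ell,\ t^\ell,\ \iota^{-1}u_0^\ell,\ \iota^{-1}u_n^\ell).
\]
In particular, $\bbt=\bt$ when $\xi=1$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\kk$ be any commutative $R_\xi$-algebra, and $\cH_{q,\bt}$ the DAHA of type $C^\vee C_n$ over $\kk$.
\begin{enumerate}
\item There is an Azumaya algebra $\cA$ of degree $\ell^n2^nn!$ on $\tM_\bbt$, compatible with base change, with
\[
H^0(\tM_\bbt,\cA)\cong\cH_{q,\bt},\qquad H^i(\tM_\bbt,\cA)=0\quad(i>0).
\]
\item The centre of $\cH_{q,\bt}$ is $H^0(\tM_\bbt,\cO)=\kk[\cM_\bbt]$.
\item If $\xi=1$, then $\cA=\sEnd(\mathcal P)$ for a vector bundle $\mathcal P$ of rank $2^nn!$. Moreover, $e_\tau\cH_{1,\bt}e_\tau\cong\kk[\cM_\bt]$ whenever $e_\tau$ is defined over $\kk$.
\item If $\kk$ is a field, then $R\Gamma:D^b(\coh(\tM_\bbt,\cA))\to D^b(\cH_{q,\bt}\fmod)$ is an equivalence if and only if
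\begin{equation}\label{eq:star}
\prod_{j=1}^n(1+t^2+\dots+t^{2j-2})\ \prod_{i=1}^4\prod_{|j|<n}(1+\kappa_i^2t^{2j})\neq0 .
\end{equation}
\end{enumerate}
\end{theorem}

Here, ``mod'' stands for finitely generated modules. When \eqref{eq:star} fails, the DAHA is too small to see all coherent sheaves. In Definition \ref{def:S} we give an explicit algebra $\cS$, with an idempotent $e_0$ such that $e_0\cS e_0=\cH_{q,\bt}$, which removes this last restriction.

\begin{theorem}\label{thm:S}
There is an Azumaya algebra $\cA^+$ on $\tM_\bbt$ with $R\Gamma(\cA^+)=\cS$ and $e_0\cA^+e_0=\cA$. If $\kk$ is a field then, for all parameters,
\[
R\Gamma:D^b(\coh(\tM_\bbt,\cA^+))\xrightarrow{\ \sim\ }D^b(\cS\fmod).
\]
For $\xi=1$, we have $\cA^+=\sEnd(\mathcal T)$ for a vector bundle $\mathcal T$, defined over $\ZZ[\bt^{\pm1}]$, which has $\cO$ and $\mathcal P$ as direct summands. Hence, $\mathcal T$ is a tilting bundle on $\tM_\bt$ over every field.
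\end{theorem}

The closest earlier result of this kind that we know is due to Varagnolo and Vasserot \cite{VV}. Following \cite{BFG}, they use quantum Hamiltonian reduction to localise the DAHA of type $\GL_n$ on a deformed Hilbert scheme, when the parameters are roots of unity and $q$ has large order. The bundle $\mathcal P$ is a multiplicative version of the Procesi bundle; for its additive counterparts and their derived equivalences, see \cite{Hai,BKR,BK,GS}. For $n=1$ and $\kk=\CC$, the centre was found in \cite{Obl1}.

Our proof takes Theorem \ref{thm:CR} as its input at the generic point of $\Spec\ZZ[\bt^{\pm1}]$, and has two further steps. The first is a degeneration of shift bimodules of the DAHA to modules over a toric ring, which gives local freeness and vanishing of cohomology over $\ZZ$. The second bounds the global dimension of $\cS$ by those of local subalgebras which do not depend on the parameters.

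Several tools are borrowed. The description of Hecke algebras by poles and zeros is from \cite{GKV}; for type $C^\vee C_n$, see also \cite{Gra}. The algebra $\cS$ is a multiplicative form of Webster's extended category, which yields tilting bundles on resolved Coulomb branches in zero or large characteristic \cite{Web}. Our filtration is modelled on that of \cite[\S6]{BFN}, and the toric modules that appear are the conic modules of \cite{BrG}. We use Poisson orders as in \cite{VV}, and our cellular resolution is patterned on \cite{OS}. Like \cite{CR}, we need the Basic Representation, and we prove nothing about the types $\widetilde E_6,\widetilde E_7,\widetilde E_8$.

\subsection*{Structure of the Paper}

Section \ref{sec:daha} introduces the DAHA, the algebra $\cS$ and their central elements. Section \ref{sec:char} studies the scheme $\cR_\bt$. Section \ref{sec:toric} carries out the toric degeneration. In Section \ref{sec:iso}, we recover $\tM_\bt$ from the DAHA and prove Theorem \ref{thm:main}(i)--(iii). Section \ref{sec:derived} establishes the derived equivalences and gives two applications.

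\section{The DAHA of Type $C^\vee C_n$}\label{sec:daha}

In this section, the base ring $R$ is either $R_\infty=\ZZ[q^{\pm1/2},\bt^{\pm1}]$ or some $R_\xi$, and $B=R[X_1^{\pm1},\dots,X_n^{\pm1}]$. Algebras over other rings are obtained by base change, which we indicate by a subscript.

\subsection{The DAHA}\label{ss:daha}

Put $\tau_0=k_0$, $\tau_n=k_n$ and $\tau_i=t$ for $0<i<n$. The algebra $\cH=\cH_{q,\bt}$ is generated by $B$ and invertible elements $T_0,\dots,T_n$. These satisfy the braid relations of type $\widetilde C_n$, together with
\[
T_i-T_i^{-1}=\tau_i-\tau_i^{-1},\qquad T_iX_j=X_jT_i\ \ (j\ne i,i+1),\qquad T_iX_iT_i=X_{i+1}\ \ (0<i<n).
\]
The elements $T_0^\vee=q^{-1/2}T_0^{-1}X_1$ and $T_n^\vee=X_n^{-1}T_n^{-1}$ obey the same quadratic relation, with parameters $u_0$ and $u_n$ respectively. Let $W$ be the Weyl group of type $C_n$ and $\tW=\ZZ^n\rtimes W$. The relations show that the $T_w$, for $w\in\tW$, span $\cH$ over $B$. Let $H_n=\langle T_1,\dots,T_n\rangle$, with character $T_w\mapsto\tau_w$ extending $T_i\mapsto\tau_i$. The symmetriser $e_\tau=\sum_{w\in W}\tau_wT_w/\sum_{w\in W}\tau_w^2$ is defined when its denominator is a unit.

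We use three standard facts \cite{Sah,Lus}, all given by formulae with coefficients in $R_\infty$.
\begin{itemize}
\item The elements $Y_i=T_i\cdots T_nT_{n-1}\cdots T_0T_1^{-1}\cdots T_{i-1}^{-1}$ commute, and $\cH=B\otimes H_n\otimes R[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ (the PBW property).
\item Duality is an isomorphism onto the DAHA with parameters $q^{-1/2}$ and $(u_n^{-1},k_n^{-1},t^{-1},u_0^{-1},k_0^{-1})$. It exchanges $X_i$ with $Y_i$, and inverts $T_1,\dots,T_n$.
\item The flip $T_i\mapsto T_{n-i}$, $X_i\mapsto q^{1/2}X_{n+1-i}^{-1}$ is an isomorphism onto the DAHA with $(k_0,u_0)$ and $(k_n,u_n)$ exchanged.
\end{itemize}

\subsection{Roots, Weights and the Basic Representation}

Introduce the Askey--Wilson parameters
\[
a_0=t^2,\quad a_1=k_nu_n,\quad a_2=-k_nu_n^{-1},\quad a_3=q^{1/2}k_0u_0,\quad a_4=-q^{1/2}k_0u_0^{-1}.
\]
Let $\tW$ act on the first factor of $\RR^n\times\RR^5$, whose coordinates are $\eta_1,\dots,\eta_n,\phi_0,\dots,\phi_4$. We write $P^\lambda$ for the translation by $\lambda\in\ZZ^n$ (this is $\bm P^{-\lambda}$ in \cite{CR}). To an affine function $\mu=m+\sum\mu_i\eta_i+\sum\nu_j\phi_j$ with integer coefficients, attach $e^\mu=q^m\prod X_i^{\mu_i}\prod a_j^{\nu_j}$. Then $\tW$ acts on $B$ by $w(e^\mu)=e^{\mu\circ w^{-1}}$. Put
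\[
\Delta=\{\pm\eta_i\pm\eta_j,\ \pm2\eta_i\},\qquad \Psi_0=\{\phi_0\pm\eta_i\pm\eta_j\},\qquad\Psi_r=\{\phi_r\pm\eta_i\}\quad(1\le r\le4),
\]
where $i\ne j$, and $\Psi=\bigcup\Psi_r$. We call the functions $\beta\in\Delta+\ZZ$ \emph{roots} and the functions $\chi\in\Psi+\ZZ$ \emph{weights}. A point is \emph{regular} if none of these vanishes at it. The fundamental alcove is $\alc=\{\frac12>\eta_1>\dots>\eta_n>0\}$, with simple roots $\alpha_0=1-2\eta_1$, $\alpha_i=\eta_i-\eta_{i+1}$ and $\alpha_n=2\eta_n$. For regular points $p',p$, set
\[
\Phi(p',p)=\prod_{\chi(p')>0>\chi(p)}(1-e^\chi),\qquad
\Gamma(p',p)=\Phi(p',p)\prod_{\beta(p')>0>\beta(p)}(1-e^\beta)^{-1}.
\]
Each $1-e^\chi$ is a prime element of $B$, and divides no $1-e^\beta$. Let $B'$ be obtained from $B$ by inverting all the $1-e^\beta$.

The nil-Hecke algebra $\cN\subseteq B'\rtimes\tW$ is generated by $B$ and the operators $\partial_\beta=(1-e^\beta)^{-1}(1-s_\beta)$. It contains $\tW$. By \cite{KK}, it is a free left $B$-module on the products $\partial_w$ of the $\partial_{\alpha_i}$ along reduced words. The \emph{support} of $\sum f_ww$ is the set of $w$ with $f_w\neq0$.

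\begin{definition}
For regular points $p',p$, let
\[
\cH(p',p)=\Big\{\sum f_ww\in\cN:\ f_w\in\Phi(p',wp)B'\ \text{ for all } w\in\tW\Big\}.
\]
\end{definition}

Since $\Phi(p'',p)$ divides $\Phi(p'',p')\Phi(p',p)$, we have $\cH(p'',p')\cH(p',p)\subseteq\cH(p'',p)$.

\begin{lemma}\label{lem:basis}
Let $p',p\in\alc\times\RR^5$ be regular. For each $w\in\tW$, the space $\cH(p',p)$ contains an element
\[
b_w=\Gamma(p',wp)\,w+\sum_{u<w}f_uu,
\]
where $<$ is the Bruhat order. Any such family is a left and a right $B$-basis. An element supported on a Bruhat-lower set is a combination of the $b_w$ with $w$ in that set.
\end{lemma}

\begin{proof}
Perturb the endpoints so that the segment from $p'$ to $wp$ crosses the hyperplanes one at a time. Let $r',r$ be points just before and just after a crossing. For a weight hyperplane, take $\Phi(r',r)\in\cH(r',r)$. For a root $\beta$ with $\beta(r')>0$, take $\partial_\beta$; it lies in $\cH(r',r)$, since no weight separates $r'$, $r$ and $s_\beta r$. Multiply these elements in order, and then by $w\in\cH(wp,p)$. The root hyperplanes crossed give a reduced word for $w$, so the product has the required form.

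Now let $w$ be maximal in the support of $\sum f_uu\in\cH(p',p)$. Expanding in the $\partial_u$ shows that $f_w\prod_{\beta(p')>0>\beta(wp)}(1-e^\beta)$ lies in $B$. It also lies in $\Phi(p',wp)B'$, and hence in $\Phi(p',wp)B$. So $f_w\in\Gamma(p',wp)B$, and we may subtract a left or right multiple of $b_w$ and use induction.
\end{proof}

Thus $\cH(p',p)$ is compatible with the specialisation $R_\infty\to R_\xi$. Moreover, $\cH(p',p)_\kk\to B'_\kk\rtimes\tW$ is injective for every domain $\kk$ over $R$, because the leading coefficients remain non-zero.

Let $\phi^*=(0,0,0,\frac12,\frac12)$ and $p^*=(\eta^*,\phi^*)$, where $\eta^*$ is the barycentre of $\alc$. In our notation, the Basic Representation \cite[Theorem 3.1]{Sah} reads
\[
X_i\mapsto X_i,\qquad T_i\mapsto\tau_i-\tau_i^{-1}\Phi(p^*,s_ip^*)\,\partial_{\alpha_i}.
\]
It sends $T_w$ to a unit multiple of an element $b_w\in\cH(p^*,p^*)$. By Lemma \ref{lem:basis}, it is an isomorphism
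\begin{equation}\label{eq:HHpp}
\cH\cong\cH(p^*,p^*).
\end{equation}

For any $\phi\in\RR^5$, the roots and weights cut $\RR^n\times\{\phi\}$ into bounded \emph{chambers}. Let $\cC$ be the finite set of chambers inside $\alc$. The space $\cH(p',p)$ depends only on the chambers of $p'$ and $p$, so we can form the matrix algebra
\[
\cS^\phi=\bigoplus_{c',c\in\cC}\cH(c',c),
\]
with diagonal idempotents $e_c$. For $\phi^*$ there is a single chamber, and $\cS^{\phi^*}=\cH$.

\begin{definition}\label{def:S}
Let $\cS=\cS^\phi$ for $\phi=\phi^*+\varepsilon(1,n,2n,n,2n)$. Here $\varepsilon>0$ is rational, and so small that $\phi\in(0,1)^5$ and no hyperplane meets the segment from $p^*$ to $(\eta^*,\phi)$. Let $c_0$ be the chamber containing $\eta^*$, and $e_0=e_{c_0}$. By \eqref{eq:HHpp}, $e_0\cS e_0=\cH$.
\end{definition}

We shall filter these spaces by the $W$-invariant norm $\|v\|=\sum_{\alpha\in\Delta,\,\alpha>0}|\alpha(v)|$ on $\RR^n$.

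\begin{lemma}\label{lem:norm}
Let $u<w$ and $\eta,\eta'\in\alc$. Then $\|u\eta-\eta'\|<\|w\eta-\eta'\|$. For $\eta,\eta'\in\overline\alc$, the same holds unless the two vectors are $W$-conjugate.
\end{lemma}

\begin{proof}
It is enough to treat $u=s_\beta w$, where $\beta=\alpha+m$ is positive on $w\alc$ and negative on $\alc$. Put $v=w\eta-\eta'$. Then $u\eta-\eta'=v-\beta(w\eta)\alpha^\vee$ and $0\le\beta(w\eta)\le\alpha(v)$, with strict inequalities if $\eta,\eta'\in\alc$. So $u\eta-\eta'$ lies on the segment from $v$ to $s_\alpha v$. Each summand of the norm is convex on this segment, and the summand $|\alpha|$ is strictly smaller at interior points than at the ends.
\end{proof}

\subsection{Central Elements at the Classical Level}\label{ss:centre}

Here we take $R=R_1=\ZZ[\bt^{\pm1}]$. Put $\delta=\prod_{\alpha\in\Delta}(1-e^\alpha)$ and $\delta_\tau=\prod_{\chi\in\Psi}(1-e^\chi)$. The ring $L=B'[P^\lambda:\lambda\in\ZZ^n]$ is commutative, and $B'\rtimes\tW=L\rtimes W$ acts on it.

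The subalgebra $\cN_W=\bigoplus_{w\in W}B\partial_w$ equals $\End_{B^W}(B)$, and $B$ is free over $B^W$; see \cite[\S2]{HLS}. So $\cN_W$ is a matrix algebra over the central subring $B^W$ of $\cN$. Its centraliser is $J=\cN\cap L^W$, and therefore
\begin{equation}\label{eq:N}
\cN=\cN_W\otimes_{B^W}J,\qquad N:=\cN\cdot1=B\otimes_{B^W}J,\qquad N^W=J .
\end{equation}
In particular, $N$ is a subring of $L$, and $J$ is projective over $B^W$. By the Demazure character formula, $\cN_W$ contains the idempotent
\[
\mathbf e=\sum_{w\in W}w\prod_{\alpha<0}(1-e^\alpha)^{-1},
\]
which projects $L$ onto $L^W$.

For $\theta\in\ZZ^5$ and $\lambda\in\ZZ^n$, the element $\gamma_{\lambda,\theta}=\Gamma(p+\theta,p+\lambda)$ does not depend on the regular point $p$. Its numerator is $\prod_{\chi\in\Psi}(1-e^\chi)^{\chi(\theta-\lambda)_+}$, where $m_+=\max(m,0)$. Hence,
\begin{equation}\label{eq:Ztheta}
Z_\theta:=\cH(p+\theta,p)\cap L^W=\Big\{\sum f_\lambda P^\lambda\in J:\ \ord_{1-e^\chi}f_\lambda\ge\chi(\theta-\lambda)\ \text{ for all }\chi\in\Psi,\ \lambda\in\ZZ^n\Big\}.
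\end{equation}
We have $Z_\theta Z_{\theta'}\subseteq Z_{\theta+\theta'}$. As $\cH$ and $L\rtimes W$ agree after inverting $\delta\delta_\tau$, the ring $Z=Z_0$ is the centre of $\cH$. It contains $B^W$ and, by duality, $R_1[Y_1^{\pm1},\dots,Y_n^{\pm1}]^W$. By the PBW property, $Z$ is finite over the ring that these two generate.

\begin{lemma}\label{lem:z}
For each dominant $\lambda\in\ZZ^n$ and each $\theta$, there is an element $z_{\lambda,\theta}\in Z_\theta$ which equals $\sum_{\mu\in W\lambda}\gamma_{\mu,\theta}P^\mu$ up to terms $fP^\mu$ with $\|\mu\|<\|\lambda\|$.
\end{lemma}

\begin{proof}
Take $p\in\alc\times\{\phi\}$ very close to $(0,\phi)$, with $\phi$ as in Definition \ref{def:S}. No weight vanishes at $(0,\phi)$, so $\Phi(p+\theta,up)=\Phi(p+\theta,p+\mu)$ for all $u\in P^\mu W$. Let $w$ be the shortest element of $P^\lambda W$; it is also the shortest element of $WP^\lambda W$. Take $b_w\in\cH(p+\theta,p)$ and put $y=b_w\cdot1\in N$. The coefficients of $y$ satisfy the inequalities in \eqref{eq:Ztheta}. By Lemma \ref{lem:norm} with $\eta=\eta'=0$, the only term of $y$ of norm at least $\|\lambda\|$ is
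\[
\Gamma(p+\theta,wp)P^\lambda=\gamma_{\lambda,\theta}\prod_{\alpha(\lambda)<0}(1-e^\alpha)\,P^\lambda .
\]
The inequalities are preserved by $W$ and by multiplication by $B'$, so $z_{\lambda,\theta}=\mathbf e\cdot y$ lies in $Z_\theta$. Its leading part is as stated, by the Weyl denominator formula for the stabiliser of $\lambda$.
\end{proof}

\subsection{The Frobenius Map}

Now let $R=R_\xi$. The objects $J$, $Z_\theta$, $\gamma_{\lambda,\theta}$, $\delta$, $\delta_\tau$ will always be those defined over $R_1$. The substitution
\[
\Fr:\ \bt\mapsto\bbt,\qquad X_i\mapsto X_i^\ell,\qquad P^\lambda\mapsto P^{\ell\lambda},\qquad w\mapsto w\quad(w\in W)
\]
is a homomorphism from the classical algebra $L\rtimes W$ to $B'\rtimes\tW$, and it takes $L^W$ into the centre. It makes $R$ a flat $R_1$-algebra. The definition of $\bbt$ ensures that $\Fr(a_j)=a_j^\ell$. Since $1-x^\ell=\prod_{m=0}^{\ell-1}(1-q^mx)$, we obtain
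\begin{equation}\label{eq:Frgamma}
\Fr(\gamma_{\lambda,\theta})=\Gamma(p+\ell\theta,p+\ell\lambda),
\end{equation}
separately for numerators and denominators. Maps of this kind for Coulomb branches appear in \cite{Lon}.

\begin{proposition}\label{prop:Fr}
For every regular point $p$, we have $\Fr(Z_\theta)\subseteq\cH(p+\ell\theta,p)$.
\end{proposition}

\begin{proof}
In view of \eqref{eq:Frgamma}, we need only show that $\Fr(J)\subseteq\cN$. The element $g=\prod_{\alpha\in\Delta}\prod_{m=1}^{\ell-1}(1-q^me^\alpha)$ commutes with $W$ and all $P^{\ell\lambda}$, and $g\Fr(\partial_{\alpha+m})\in B\partial_{\alpha+\ell m}$. Therefore, $\Fr(J)\subseteq B[1/g]\,\cN$.

Let $\nu\in\ZZ^n+\ZZ(\frac12,\dots,\frac12)$. Translation by $\nu$ normalises $\tW$ and permutes the roots. It induces an automorphism $\psi_\nu$ of $B'\rtimes\tW$, with $X_i\mapsto\xi^{-2\nu_i}X_i$, which preserves $\cN$. It fixes each $P^\lambda$ and multiplies all the $X_i^\ell$ by one and the same sign. The substitution $X_i\mapsto-X_i$ (for all $i$) preserves $J$, so $\psi_\nu$ preserves $\Fr(J)$. Thus $\Fr(J)\subseteq B[1/\psi_\nu(g)]\,\cN$ for every $\nu$.

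Let $\mathfrak p\subset B$ be a prime of height one containing some $1-q^me^\alpha$. Since $\ell$ is invertible, the pair $(\alpha,m\bmod\ell)$ is unique up to sign. Choosing $\nu$ with $\alpha(\nu)=-m$, we get $\psi_\nu(g)\notin\mathfrak p$. So the coefficients of an element of $\Fr(J)$ in the basis $\partial_w$ have no poles in codimension one. They lie in $B$, which is normal.
\end{proof}

\section{Character Varieties}\label{sec:char}

We write $\cR$, $\cM$, $\tM$ for the schemes $\cR_\bt$, $\cM_\bt$, $\tM_\bt$ over the universal ring $R_1$.

\subsection{Stable Representations}\label{ss:stab}

The equations \eqref{eq:quiver} describe the modules over a multiplicative preprojective algebra \cite{CBS}. The quiver has vertices $0,1,2,3,4,\infty$, with arrows $x_i:i\to0$ and $x_\infty:\infty\to4$. The dimension vector and parameter are
\[
\mathbf n=(2n,n,n,n,n,1),\qquad\mathbf q=(\kappa_1\kappa_2\kappa_3\kappa_4,\,-\kappa_1^{-2},\,-\kappa_2^{-2},\,-\kappa_3^{-2},\,-k_n^{-2}t^2,\,t^{-2n}).
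\]
Thus $\mathbf n=\mathbf1_\infty+n\mathbf d$, where $\mathbf1_\infty$ is the coordinate vector at $\infty$ and $\mathbf d=(2,1,1,1,1,0)$. Let $\mathsf q(\beta)=\frac12(\beta,\beta)$ be the Tits form, and $\mathsf p=1-\mathsf q$. If $\gamma_\infty=0$, then $\mathsf q(\gamma)\ge0$, with equality only for $\gamma\in\ZZ\mathbf d$, and
\begin{equation}\label{eq:p}
\mathsf p(\mathbf1_\infty+\gamma)=\gamma_4-\mathsf q(\gamma).
\end{equation}
Over a field, a module of dimension $\beta$ can exist only if $\mathbf q^\beta=1$, and
\begin{equation}\label{eq:ext}
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\dim M,\dim M');
\end{equation}
see \cite[Lemma 1.5 and Theorem 1.6]{CBS}.

The matrices of \eqref{eq:char} are $A_i=-\kappa_i^{-1}(1+x_iy_i)$. Conversely, if the eigenvalues listed for each $C_i$ are distinct, the spaces at the outer vertices are recovered as
\begin{equation}\label{eq:images}
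V_i=\operatorname{im}(A_i+\kappa_i^{-1}),\qquad V_\infty=\operatorname{im}\big((A_4-k_nt^{-2})|_{V_4}\big),
\end{equation}
with the $x$'s being the inclusions. This identifies $\cM_\bt$ with $\cM_n$ in that case.

Fix $\zeta\in\ZZ^6$ which is \emph{generic}, in that $\zeta\cdot\mathbf n=0$ and $\zeta\cdot\beta\ne0$ for all $0<\beta<\mathbf n$. A module is \emph{stable} if $\zeta$ is positive on the dimensions of its proper non-zero submodules. Semi-stability and stability coincide. By geometric invariant theory \cite{Kin,Ses}, the stable locus of $\cR$ is a principal $G$-bundle over a scheme $\tM$, which is projective over $\cM$. Its formation therefore commutes with base change.

\begin{lemma}\label{lem:smooth}
The scheme $\cR$ is locally cut out by $\dim G$ equations in a smooth $R_1$-scheme of relative dimension $2\dim G+2n$. It is smooth over $R_1$ at each module with only scalar endomorphisms. In particular, $\tM$ is smooth over $R_1$, of relative dimension $2n$.
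\end{lemma}

\begin{proof}
For an arrow $a$ of the doubled quiver, put $g_a=1+aa^*$. The equations say that $\mu_v=\mathbf q_v$, where $\mu_v$ is the ordered product of the $g_a^{\pm1}$ over the arrows ending at $v$; the sign is $+$ for the $x$'s. The map $\mu$ takes values in the smooth group of tuples whose determinants have product $1$, which has dimension $\dim G$. This proves the first claim.

For the second, we show that $d\mu$ is onto. Suppose that $\sum_v\operatorname{tr}(h_v\,d\mu_v\,\mu_v^{-1})=0$. For $a$ ending at $v$, put $h_a=l_a^{-1}h_vl_a$, where $l_a$ is the product of the factors of $\mu_v$ preceding $g_a^{\pm1}$. Let $a$ be one of the $x$'s. The coefficients of $da$ and $da^*$ say that the pair $(g_a^{-1}h_a,\,h_{a^*}g_{a^*}^{-1})$ commutes with $a$ and $a^*$. Then so does $(h_a,h_{a^*})$. In particular, $h_a$ commutes with $g_a$ for every arrow, and induction along the product gives $h_a=h_v$. Hence $(h_v)$ is an endomorphism, so it is scalar.
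\end{proof}

\subsection{A Dimension Count}

Let $\kk$ be an algebraically closed field. Define the \emph{excess} of a constructible $\GL(\beta)$-stable set $\Omega$ of modules of dimension $\beta$ to be $\dim\Omega-\dim\GL(\beta)+\mathsf q(\beta)$. The next bound is Crawley-Boevey's \cite[\S6]{CB}. Its multiplicative version is treated in \cite[\S7]{CBS} in characteristic zero, so we recall the argument.

\begin{lemma}\label{lem:excess}
The modules whose pairwise non-isomorphic composition factors have given dimensions $\beta^{(1)},\dots,\beta^{(r)}$ and given multiplicities form a set of excess at most $\sum_j\mathsf p(\beta^{(j)})$.
\end{lemma}

\begin{proof}
Simple modules of dimension $\beta$ depend on $2\mathsf p(\beta)$ parameters \cite[Theorem 1.10]{CBS}. So we may fix the composition factors, and prove the bound $-\sum\mathsf p(\beta^{(j)})$.

Each module has a filtration $0=M_0\subset M_1\subset\cdots$ with $M_i/M_{i-1}\cong S_i^{m_i}$, where $S_i$ is simple and $m_i=\dim\Hom(M_i,S_i)>0$. Put $z_i=\dim\Hom(M_{i-1},S_i)$. If $\mathsf p(S_i)=0$, then $\Ext^1(S_i,S_i)=0$, and so $z_i=0$. In general $z_i\le m_{i'}$, where $i'<i$ is the last earlier index with $S_{i'}\cong S_i$; if there is none, then $z_i=0$.

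By \eqref{eq:ext}, passing from $M_{i-1}$ to $M_i$ raises the dimension of the moduli stack by at most
\[
-m_i^2+m_i\big(\dim\Ext^1(S_i,M_{i-1})-\dim\Hom(S_i,M_{i-1})\big)=-m_i^2+m_iz_i-m_i(S_i,M_{i-1}).
\]
Thus the excess rises by at most $m_iz_i-m_i^2\mathsf p(S_i)$. Summing over the occurrences of one simple module $S$, we have $\sum m_iz_i\le\sum m_i^2-1$. So the total contribution of $S$ is at most $-\mathsf p(S)$.
\end{proof}

\begin{proposition}\label{prop:R}
The scheme $\cR$ is normal and flat over $R_1$. For every field $\kk$ over $R_1$, the restriction map $\kk[\cR_\bt]^G\to H^0(\tM_\bt,\cO)$ is injective.
\end{proposition}

\begin{proof}
We may take $\kk$ to be algebraically closed. By Lemma \ref{lem:smooth}, each component of $\cR_\bt$ has dimension at least $\dim G+2n$, that is, excess at least $n$. A module of dimension $\mathbf n$ has one composition factor $S_0$ of dimension $\mathbf1_\infty+\gamma$. The dimension $\beta$ of any other factor satisfies $\mathsf p(\beta)\le\beta_4$, with equality only if $\beta=\mathbf d$ or $\beta_4=0$. By \eqref{eq:p}, the bound in Lemma \ref{lem:excess} is at most $n-\mathsf q(\gamma)$.

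So every component has excess exactly $n$. At its general point, $\gamma=m\mathbf d$, and the factors with $\beta_4>0$ other than $S_0$ have dimension $\mathbf d$ and multiplicity one. These are $S_1,\dots,S_{n-m}$, say, and they leave no room for factors with $\beta_4=0$.

The decomposable modules of this type have a direct summand of dimension $j\mathbf d$, for some $j\ge1$. They form a set of excess at most $n+(\mathbf n-j\mathbf d,j\mathbf d)=n-j$. Hence a general point is indecomposable. Its composition factors are pairwise non-isomorphic, so its endomorphisms are scalar. Therefore, every fibre of $\cR$ over $R_1$ is a generically smooth local complete intersection of the expected dimension. It follows that $\cR$ is flat and Cohen--Macaulay, with reduced fibres.

Over the generic point of $\Spec R_1$, the equation $\mathbf q^\beta=1$ forces $\beta\in\ZZ\mathbf n$. So all modules there are simple, and the generic fibre is smooth. Serre's criterion now shows that $\cR$ is normal.

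Since $\cR_\bt$ is reduced, for injectivity it suffices to find a stable module with the factors $S_0,\dots,S_{n-m}$. By \eqref{eq:ext}, both $\Ext^1(S_0,S_i)$ and $\Ext^1(S_i,S_0)$ are one-dimensional for $i\geq1$. If $\zeta\cdot\mathbf d>0$, take an extension $0\to\bigoplus_{i\ge1}S_i\to M\to S_0\to0$ with all components non-zero. Its proper submodules lie in $\bigoplus S_i$, so it is stable. If $\zeta\cdot\mathbf d<0$, take the extension in the opposite direction.
\end{proof}

\section{A Toric Degeneration}\label{sec:toric}

Let $R=R_\xi$ and fix $\theta\in\ZZ^5$. Let $p'=(\eta',\phi)$ and $p=(\eta,\phi)$ be regular points with $\eta,\eta'\in\alc$ and the \emph{same} rational $\phi$. Put
\[
\widehat Z=R\otimes_{R_1}\bigoplus_{d\ge0}Z_{d\theta},\qquad M=\bigoplus_{d\ge0}\cH(p'+d\ell\theta,p).
\]
The Frobenius map embeds each graded piece of $\widehat Z$ in $B'[P^{\ell\lambda}:\lambda\in\ZZ^n]$. So $\widehat Z$ is a domain and, by Proposition \ref{prop:Fr}, $M$ is a torsion-free graded $\widehat Z$-module. We write $H^i_+$ for local cohomology with respect to the ideal generated by the elements of degree $d>0$.

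\begin{proposition}\label{prop:CM}
The $R$-algebra $\widehat Z$ is finitely generated, and $M$ is a finitely generated Cohen--Macaulay $\widehat Z$-module. Moreover, $H^i_+(M)_0=0$ for all $i$.
\end{proposition}

\subsection{Conic Modules}

Let $\Psi^{(\ell)}=\Psi+\{0,\dots,\ell-1\}$, and write $\chi^\circ\in\Psi$ for the linear part of $\chi$. Let $E^+\subset\RR^n$ be the closed dominant Weyl chamber. In the real span of $\Lambda=\ZZ^n\times\ZZ\times\ZZ^{\Psi^{(\ell)}}$, consider the rational polyhedral cone
\[
\mathsf C=\{(\lambda,d,m):\ \lambda\in E^+,\ d\ge0,\ m_\chi\ge0,\ m_\chi\ge\chi^\circ(d\theta-\lambda)\}.
\]
The unit vectors in the coordinates $m_\chi$ generate a polynomial subring $\ZZ[y]$ of $\ZZ[\mathsf C\cap\Lambda]$. Map it to $B$ by $y_\chi\mapsto1-e^\chi$. For a rational vector $\omega$ whose $d$-coordinate is zero, set
\[
Q_\omega=B\otimes_{\ZZ[y]}\ZZ[(\omega+\mathsf C)\cap\Lambda].
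\]
The second factor is free over $\ZZ[y]$, with one basis vector for each pair $(\lambda,d)$ that occurs. So the map $(\lambda,d,m)\mapsto\prod(1-e^\chi)^{m_\chi}[\lambda,d]$ embeds $Q_\omega$ in the group ring $B[\ZZ^n\times\ZZ]$. In particular, $Q=Q_0$ is a finitely generated domain, and $Q_\omega$ is a torsion-free $Q$-module.

\begin{lemma}\label{lem:conic}
Each $Q_\omega$ is a finitely generated maximal Cohen--Macaulay $Q$-module, and $H^i_+(Q_\omega)_0=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $D=\ZZ[\mathsf C\cap(\Lambda+\ZZ\omega)]$. This ring is finite over $\ZZ[\mathsf C\cap\Lambda]$ and free over $\ZZ[y]$. Splitting it into cosets of $\Lambda$ writes $B\otimes_{\ZZ[y]}D$ as a direct sum of modules $Q_{j\omega}$, one of which is $Q_\omega$.

By Hochster's theorem \cite[Theorem 1]{Hoc}, the normal semigroup ring $D$ is Cohen--Macaulay. So the flat map $\ZZ[y]\to D$ has Cohen--Macaulay fibres. As $B$ is regular, $B\otimes_{\ZZ[y]}D$ is a Cohen--Macaulay ring. It is finite and torsion-free over $Q$, and hence a maximal Cohen--Macaulay $Q$-module.

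The scheme $\Proj D$ is toric, and its fan is the normal fan of the polyhedron $\mathsf C\cap\{d=1\}$. This fan has convex support, so $R\Gamma(\Proj D,\cO)=D_0$ by Demazure's vanishing theorem \cite[Theorem 9.2.3]{CLS}, whose combinatorial proof is valid over $\ZZ$. In other words, the degree zero part of the augmented \v Cech complex of $D$ is exact. It is a bounded complex of flat $\ZZ[y]$-modules, so it remains exact after tensoring with $B$. Both assertions now pass to direct summands.
\end{proof}

\subsection{Proof of Proposition \ref{prop:CM}}

Choose finitely many pairs $(\lambda_i,d_i)$ whose basis vectors $r_i\in Q$ generate $Q$ over $B$. Let $\Pi$ be the polynomial ring over $R[X_1^{\pm\ell},\dots,X_n^{\pm\ell}]^W$ in variables $z_i$ of degrees $d_i$. It maps to $\widehat Z$ by $z_i\mapsto z_{\lambda_i,d_i\theta}$ (Lemma \ref{lem:z}), and to $Q$ by $z_i\mapsto r_i$. The second map is finite.

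Moving $\eta$ and $\eta'$ within their chambers, we may assume that they are rational, and that no vector $v_w=w\eta-\eta'$ lies on a wall of a Weyl chamber. Filter $M$ by the maximum of $\|v_w\|$ over the support, and give $z_i$ the filtration degree $\ell\|\lambda_i\|$. After rescaling, all filtration degrees are non-negative integers. By Lemmas \ref{lem:basis} and \ref{lem:norm},
\[
\gr M=\bigoplus_{d\ge0}\ \bigoplus_{w\in\tW}B\,\Gamma(p'+d\ell\theta,wp)\,w .
\]
We have $v_{P^{\ell\mu}w}=\ell\mu+v_w$. The equality $\|\ell\mu+v_w\|=\ell\|\mu\|+\|v_w\|$ holds exactly when $\mu$ lies in the closed Weyl chamber containing $v_w$. So $z_i$ acts on the summand indexed by $w$ as $\Fr(\gamma_{\mu,d_i\theta})P^{\ell\mu}$, where $\mu$ is the unique $W$-conjugate of $\lambda_i$ in that chamber. Thus $\gr M$ is a finite direct sum of $\Pi$-modules, indexed by the coset of $w$ modulo $\ell\ZZ^n$ and the Weyl chamber of $v_w$.

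We claim that each of these is isomorphic to some $Q_\omega$. The operators above are $W$-equivariant, so we may apply an element of $W$ to all the points involved, and assume that the Weyl chamber is $E^+$. Fix $u$ in the coset, and put $\lambda^0=(\eta'-u\eta)/\ell$. The summand then has the $B$-basis
\[
\Gamma(p'+d\ell\theta,\,up+\ell\lambda)\,P^{\ell\lambda}u,\qquad d\ge0,\quad\lambda\in\ZZ^n\cap(\lambda^0+E^+).
\]
When $\lambda$ is increased by a dominant vector, no root hyperplane is crossed back. By \eqref{eq:Frgamma}, the denominators therefore multiply exactly under the action of $z_i$, and we may discard them. The numerator is
\[
\prod_{\chi\in\Psi^{(\ell)}}(1-e^\chi)^{(n_\chi+\chi^\circ(d\theta-\lambda))_+},\qquad n_\chi=\lfloor\chi(p')/\ell\rfloor-\lfloor\chi(up)/\ell\rfloor .
\]
Let $\omega=(\lambda^0,0,m^0)$, where $m^0_\chi=\lfloor\chi(p')/\ell\rfloor-\chi(p')/\ell\in(-1,0)$. Since $p$ and $p'$ have the same $\phi$, we have $\chi^\circ(\lambda^0)=(\chi(p')-\chi(up))/\ell$. Hence,
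\[
\lceil m^0_\chi\rceil=0,\qquad\lceil m^0_\chi+\chi^\circ(\lambda^0)\rceil=n_\chi .
\]
So a lattice point $(\lambda,d,m)$ lies in $\omega+\mathsf C$ if and only if $\lambda\in\lambda^0+E^+$, $d\ge0$ and $m_\chi\ge(n_\chi+\chi^\circ(d\theta-\lambda))_+$ for all $\chi$. This proves the claim.

By Lemma \ref{lem:conic}, $\gr M$ is a finitely generated Cohen--Macaulay $\Pi$-module with $H_+^i(\gr M)_0=0$. Let $M^\hbar$ be the Rees module. It is finitely generated over $\Pi[\hbar]$ and non-negatively graded by the filtration degree. The elements $\hbar$ and $\hbar-1$ are non-zero-divisors on it, with quotients $\gr M$ and $M$.

The module $M^\hbar$ is Cohen--Macaulay at the primes containing $\hbar$, and every homogeneous prime is contained in one of these. So it is Cohen--Macaulay \cite[Exercise 2.1.27]{BH}, and therefore so is $M$. Next, $H^i_+(M^\hbar)_0$ is finitely generated over the degree $d=0$ part of $\Pi[\hbar]$, so its filtration degrees are bounded below. By the long exact sequence, $\hbar$ acts on it surjectively, so it vanishes. Hence $H^i_+(M)_0=0$.

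Finally, $\widehat Z$ embeds in $\End_\Pi(M)$, so it is finite over $\Pi$. Thus all these statements pass from $\Pi$ to $\widehat Z$. \qed

\section{The Isomorphism}\label{sec:iso}

Our first goal is to show that $\tM=\Proj\bigoplus_dZ_{d\theta}$ for some $\theta$. We work over $R_1$ until \S\ref{ss:azumaya}.

\subsection{Divisors on the Centre}

\begin{lemma}\label{lem:class}
The domain $Z$ is normal. Each $Z_\theta$ is the module of sections of a Weil divisor $D_\theta$ on $\Spec Z$, depending linearly on $\theta$. For every Weil divisor $D$, the divisor $|W|D$ is linearly equivalent to some $D_\theta$.
\end{lemma}

\begin{proof}
We first show that $N[1/\delta_\tau]$ is factorial. Let $\varpi\in B$ be a prime factor of $\delta$. It divides $1-e^\alpha$ for a unique pair $\pm\alpha\in\Delta$. Put
\[
u_\alpha=\partial_{\alpha-1}\cdot1=\frac{1-P^{\alpha^\vee}}{1-e^\alpha},\qquad N^\varpi=B_{(\varpi)}[P^\lambda:\lambda\in\ZZ^n][u_\alpha]\subseteq B_{(\varpi)}N.
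\]
The twisted derivation $\partial_\alpha$ preserves $N^\varpi$. Indeed, it preserves $B_{(\varpi)}$, it takes $P^\lambda$ to $u_\alpha$ times a Laurent polynomial in the $P$'s, and $\partial_\alpha u_\alpha=P^{-\alpha^\vee}u_\alpha(1-u_\alpha)$. So the $W$-stable ring $L\cap\bigcap_\varpi N^\varpi$ is preserved by every $\partial_\alpha$, and also by $\partial_{\alpha-1}=u_\alpha+P^{\alpha^\vee}\partial_\alpha$. It is thus an $\cN$-module, and contains $N$. Consequently, $B_{(\varpi)}N=N^\varpi$.

The only relation on $u_\alpha$ is $(1-e^\alpha)u_\alpha=1-P^{\alpha^\vee}$, and $\alpha^\vee$ is primitive in $\ZZ^n$. Hence $N^\varpi/\varpi$ is a domain. As $N$ is flat over $B$, the element $\varpi$ is prime in $N$. By \eqref{eq:N}, $N[1/\delta_\tau]$ is finite over its ring of $W$-invariants $Z[1/\delta_\tau]$, so it is Noetherian. It becomes factorial after inverting $\delta$, and is therefore factorial by Nagata's criterion. It follows that $Z[1/\delta_\tau]$ is normal and, by taking norms, that $|W|$ kills its class group.

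For $\chi\in\Psi$, define two valuations on $L$ by
\[
v'_\chi\Big(\sum f_\lambda P^\lambda\Big)=\min_\lambda\ord_{1-e^\chi}f_\lambda,\qquad
v''_\chi\Big(\sum f_\lambda P^\lambda\Big)=\min_\lambda\big(\ord_{1-e^\chi}f_\lambda+\chi(\lambda)\big).
\]
Since $J$ is projective over $B^W$, we have $J=J[1/\delta]\cap J[1/\delta_\tau]$. So \eqref{eq:Ztheta} becomes
\[
Z_\theta=\{z\in Z[1/\delta_\tau]:\ v'_\chi(z)\ge0\text{ and } v''_\chi(z)\ge\theta_r\text{ for all $r$ and }\chi\in\Psi_r\}.
\]
Taking $\theta=0$ shows that $Z$ is normal, and that every prime divisor inside $\{\delta_\tau=0\}$ comes from one of these valuations.

Conversely, $Z[1/\delta]$ is the ring of invariants for the free action of $W$ on
\[
\bigoplus_\lambda B'\prod_{\chi\in\Psi}(1-e^\chi)^{\chi(-\lambda)_+}P^\lambda .
\]
Localise $B'$ at $1-e^\chi$, and choose $\lambda$ with $\chi(\lambda)=1$. This ring becomes a Laurent polynomial ring over $B_{(1-e^\chi)}[x,y]/(xy-1+e^\chi)$, where $x=P^\lambda$. Its divisors $y=0$ and $x=0$ have the valuations $v'_\chi$ and $v''_\chi$. So each non-empty orbit $\Psi_r$ gives two distinct prime divisors $D'_r,D''_r$ on $\Spec Z$, and $D_\theta=-\sum\theta_rD''_r$. The sum $D'_r+D''_r$ is the divisor of $\prod_{\chi\in\Psi_r}(1-e^\chi)$. Hence every divisor supported on $\{\delta_\tau=0\}$ is linearly equivalent to some $D_\theta$.
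\end{proof}

\subsection{The Resolution}

We need the following precise form of Theorem \ref{thm:CR}.

\begin{theorem}[{\cite[Proposition 4.8, Theorem 6.2 and Proposition 7.1]{CR}}]\label{thm:CRprecise}
Let $\bt\in(\CC^*)^5$ be multiplicatively independent, and put $S=T_1\cdots T_{n-1}$. The elements
\[
T_0,\qquad T_0^\vee,\qquad ST_n^\vee S^{-1},\qquad ST_nT_{n-1}\cdots T_1
\]
preserve a free right $L_\CC$-submodule of $L_\CC\rtimes W$ of rank $2n$. They act on it by matrices $A_1,\dots,A_4$, given by explicit formulae with entries in $L$. Evaluating invariant functions on these matrices is an isomorphism $\CC[\cM_n]\to Z_\CC$. The log-canonical bracket in the variables $X,P$ makes $\Spec Z_\CC$ a smooth irreducible symplectic variety.
\end{theorem}

Let $K=\mathbb Q(\bt)$, embedded in $\CC$. All points of $\cR_K$ are simple modules, as we saw in Proposition \ref{prop:R}. By descent, the theorem gives $\tM_K=\cM_K=\Spec Z_K$. Being smooth over $R_1$, the scheme $\tM$ is then regular and integral.

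\begin{proposition}\label{prop:proj}
The isomorphism $\cM_K=\Spec Z_K$ extends to $\cM=\Spec Z$. Moreover,
\begin{enumerate}
\item $\tM=\Proj\bigoplus_{d\ge0}Z_{d\theta}$ for some $\theta$ for which this algebra is generated in degree one;
\item every point of $\tM$ of codimension at most one lies in $\tM_K$ or in $U=\{\delta\delta_\tau\ne0\}$, and $U=\Spec Z[1/\delta\delta_\tau]$;
\item the relative canonical bundle of $\tM$ over $R_1$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices $A_1A_2$ and $A_4A_1$ represent $X_1$ and $Y_1$. They are annihilated by the polynomials $\prod_i(z-X_i)(z-X_i^{-1})$ and $\prod_i(z-Y_i)(z-Y_i^{-1})$ in $Z[z]$. The first is irreducible over the fraction field of $Z$, since $W$ permutes its roots transitively. By duality, so is the second. Hence they are the characteristic polynomials of these matrices, and their coefficients are regular functions on $\cR$. By \S\ref{ss:centre}, $Z$ is integral over the $R_1$-algebra that these coefficients generate. As $\cR$ is normal, $Z\subseteq R_1[\cR]^G$.

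Let $\pi\in R_1$ be a prime element. By the injectivity noted after Lemma \ref{lem:basis}, $Z/\pi Z$ embeds in the domain $L/\pi L$. So $\pi Z$ is prime, and an element of $Z_K$ lies in $Z$ if it lies in all the discrete valuation rings $L_{(\pi)}$. The matrices $A_i$ have entries in $L_{(\pi)}$, and the images \eqref{eq:images} are free modules over this ring. They define an $L_{(\pi)}$-point of $\cR$. Evaluating at these points gives $R_1[\cR]^G\subseteq Z$. Thus $\cM=\Spec Z$.

The morphism $f:\tM\to\Spec Z$ is projective and birational, and $Z$ is normal. So $f_*\cO=\cO$, and $f$ is surjective with connected fibres. Since $Z/\pi Z$ is a domain, the fibre of $\tM$ over the generic point of $\{\pi=0\}$ is connected. It is smooth, and hence irreducible. Therefore $\{\pi=0\}\subset\tM$ is a prime divisor, which dominates $\Spec Z/\pi Z$ and so meets $U$. All other prime divisors meet $\tM_K$. It follows that $f$ is a bijection on points of codimension one, and identifies their local rings.

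An $f$-ample line bundle on $\tM$ thus corresponds to a Weil divisor on $\Spec Z$, and their multiples have the same sections. Passing to a large multiple and applying Lemma \ref{lem:class} gives (i). Since $Z_{d\theta}[1/\delta_\tau]=Z[1/\delta_\tau]$, we also obtain (ii).

The top power of the log-canonical symplectic form is defined over $K$, and trivialises the canonical bundle of $\tM_K$. Its divisor on $\tM$ is a combination of the principal divisors $\{\pi=0\}$, which proves (iii).
\end{proof}

\subsection{The Azumaya Algebra}\label{ss:azumaya}

Take $\theta$ from Proposition \ref{prop:proj} and $R=R_\xi$. Then $\tM_\bbt=\Proj\widehat Z$, and this scheme is regular. Pick a point $p_c$ in each chamber $c\in\cC$ of Definition \ref{def:S}. Since $q^\ell=1$, we have $\cH(p'+\ell\theta,p+\ell\theta)=\cH(p',p)$. Hence,
\[
\widehat\cS=\bigoplus_{d\ge0}\ \bigoplus_{c',c\in\cC}\cH(p_{c'}+d\ell\theta,p_c)
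\]
is a graded $\widehat Z$-algebra whose degree zero part is $\cS$. Let $\cA^+$ be the associated sheaf of algebras on $\tM_\bbt$, and let $\cA=e_0\cA^+e_0$.

\begin{proposition}\label{prop:azumaya}
The sheaves $\cA^+$ and $\cA$ are Azumaya algebras, and $\cA$ has degree $\ell^n|W|$. For every commutative $R$-algebra $\kk$, we have $R\Gamma(\cA^+_\kk)=\cS_\kk$ and $R\Gamma(\cA_\kk)=\cH_\kk$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:CM}, $\cA^+$ is a torsion-free Cohen--Macaulay coherent sheaf on a regular scheme. It is therefore locally free. The vanishing of local cohomology says that $R\Gamma(\cA^+)=\cS$. The augmented \v Cech complex is a bounded exact complex of flat $R$-modules, so this equality survives any base change. Cutting by $e_0$ gives the statement for $\cA$.

The locus where $\cA^+\otimes(\cA^+)^{\mathrm{op}}\to\sEnd(\cA^+)$ fails to be invertible is the zero locus of a determinant. So it suffices to check the Azumaya property in codimension at most one. Since $R$ is flat and algebraic over $R_1$, Proposition \ref{prop:proj}(ii) reduces this to the preimage of $U$ and the generic fibre. On both, the sections of $\cA^+$ form a localisation of $\cS$.

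Over $U$, we get a matrix algebra over $B_U\rtimes\tW$, where $B_U=B[1/\Fr(\delta\delta_\tau)]$. The latter is a crossed product of the commutative ring $B_U[P^{\ell\lambda}:\lambda\in\ZZ^n]$ with the finite group $\tW/\ell\ZZ^n$. This group acts freely on $\Spec B_U$. So the crossed product is Azumaya of degree $\ell^n|W|$ over the ring of invariants, which is $R\otimes_{R_1}Z[1/\delta\delta_\tau]$.

For the generic fibre, embed $R$ in $\CC$. By Lemma \ref{lem:basis}, varying $q^{1/2}$ gives a flat deformation of $\cS_\CC$. Taking commutators with lifts of central elements, and dividing by $q^{1/2}-\xi$, produces derivations of $\cS_\CC$. The resulting bracket on $\Fr(Z)_\CC$ does not depend on the lifts, so it can be computed in the quantum torus. It is a non-zero multiple of the log-canonical bracket in $X^\ell,P^\ell$. Thus $\cS_\CC$ is a Poisson order over a variety which, by Theorem \ref{thm:CRprecise}, is a single symplectic leaf. The fibres of a Poisson order along a leaf are isomorphic algebras \cite[Theorem 4.2]{BG}. They are matrix algebras over $U$, and hence everywhere.
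\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)--(iii)}\label{ss:proof}

Part (i) is Proposition \ref{prop:azumaya}.

Let $\xi=1$. No weight vanishes at $(0,\phi)$, so $\cN_W\subseteq\cH(c,c)$ for the chamber $c\in\cC$ adjacent to the origin. We may thus view $\mathbf e$ as an idempotent of $\cS$. It projects $L$ onto $L^W$, so it has rank one in $\cA^+$. Therefore,
\begin{equation}\label{eq:split}
\mathbf e\cA^+\mathbf e=\cO,\qquad\cA^+=\sEnd(\mathcal T),\qquad\cA=\sEnd(\mathcal P),\qquad\text{where }\mathcal T=\cA^+\mathbf e,\ \ \mathcal P=e_0\mathcal T.
\end{equation}
In particular, $Z=\mathbf e\cS\mathbf e$ is a direct summand of $\cS$, and so is flat over $R_1$. Proposition \ref{prop:azumaya} gives
\begin{equation}\label{eq:O}
R\Gamma(\tM_\kk,\cO)=Z_\kk\qquad\text{for every $R_1$-algebra $\kk$.}
\end{equation}
If $\kk$ is a field, then $Z_\kk$ embeds in the domain $L_\kk$. So $\tM_\kk$ is connected, hence integral, and $U_\kk$ is dense in it. By flatness, $\delta\delta_\tau$ is then a non-zero-divisor on $\tM_\kk$ for every ring $\kk$.

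We next show that $Z_\kk=\kk[\cR_\kk]^G$. For a field, the composite $Z_\kk\to\kk[\cR_\kk]^G\to H^0(\tM_\kk,\cO)$ is bijective by \eqref{eq:O}. The second map is injective by Proposition \ref{prop:R}, so both are bijective.

For a general ring, we use the following observation. If a map of flat $R_1$-modules is injective over every residue field, then it is injective modulo every prime ideal. By d\'evissage, it then stays injective after tensoring with any module, and so its cokernel is flat. Apply this first to $Z\to R_1[\cR]$. Then apply it to the map $R_1[\cR]/Z\to R_1[\cR]\otimes\ZZ[G]$ given by the coaction minus the trivial coaction. This yields $Z_\kk=\kk[\cR_\kk]^G$.

Now let $\xi$ be arbitrary, and let $h$ be central in $\cH_\kk=H^0(\cA_\kk)$. The sections of $\cA_\kk$ over the affine scheme $U_\kk$ form a central localisation of $\cH_\kk$. So $h$ is a scalar function on $U_\kk$. Its image in the locally free sheaf $\cA_\kk/\cO$ vanishes on $U_\kk$, and hence everywhere. This proves (ii).

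Finally, let $\xi=1$ and suppose that $e_\tau$ is defined. Over any residue field, the Basic Representation shows that $e_\tau$ projects $L[1/\delta_\tau]$ onto its $W$-invariants. So $e_\tau$ has rank one, and $e_\tau\cA_\kk e_\tau=\cO$. Together with \eqref{eq:split} and (ii), this proves (iii). \qed

\section{The Derived Equivalence}\label{sec:derived}

We use the following criterion of Bezrukavnikov and Kaledin.

\begin{theorem}[{\cite[Proposition 2.2]{BK}}]\label{thm:BK}
Let $\mathcal X$ be a smooth irreducible variety over a field, with trivial canonical bundle, which is projective over an affine variety. Let $\mathcal B$ be an Azumaya algebra on $\mathcal X$ without higher cohomology. If $H^0(\mathcal B)$ has finite global dimension, then $R\Gamma:D^b(\coh(\mathcal X,\mathcal B))\to D^b(H^0(\mathcal B)\fmod)$ is an equivalence.
\end{theorem}

It remains to study global dimensions. Until \S\ref{ss:end}, the parameters $q^{1/2}$ and $\bt$ are arbitrary units of a field $\kk$, and we omit the subscript $\kk$. Extending the field cannot lower the global dimension, so for upper bounds we may assume that $\kk$ is algebraically closed.

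\subsection{A Cellular Resolution}

In this subsection, $\cS$ stands for $\cS^\phi$ with any $\phi$, including $\phi^*$. The roots and weights decompose $\RR^n\times\{\phi\}$ into relatively open \emph{faces}. For a face $\sigma\subseteq\overline\alc$, let $W_\sigma\subset\tW$ be its stabiliser, which is a finite standard parabolic subgroup. Let $\cC_\sigma$ be the set of $c\in\cC$ adjacent to $\sigma$, and $e_\sigma=\sum_{c\in\cC_\sigma}e_c$. The elements of $e_\sigma\cS e_\sigma$ supported on $W_\sigma$ form a subalgebra $\cS_\sigma$. By Lemma \ref{lem:basis}, it is spanned over $B$ by the $b_u$ with $u\in W_\sigma$.

Fix $c'\in\cC$. Every chamber is uniquely of the form $d=w\dot d$, with $w\in\tW$ and $\dot d\in\cC$. Write $b_d\in\cH(c',\dot d)$ for a corresponding basis element, with $b_{c'}=e_{c'}$. Each face $\rho$ has a \emph{gate} $g(\rho)$: the chamber adjacent to $\rho$ that is not separated from $c'$ by any hyperplane containing $\rho$.

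\begin{lemma}\label{lem:gate}
We have $e_{c'}\cS e_\sigma=\bigoplus_{\rho\in\tW\sigma}b_{g(\rho)}\cS_\sigma$, and the summand with $g(\rho)=d$ is isomorphic to $e_{\dot d}\cS_\sigma$. So $\cS e_\sigma$ is a projective right $\cS_\sigma$-module. Likewise, $e_\sigma\cS$ is a projective left $\cS_\sigma$-module.
\end{lemma}

\begin{proof}
Write $g(\rho)=wc$, so that $\rho=w\sigma$ and $c\in\cC_\sigma$. Take a basis element $b_u\in\cH(c,c'')$, with $u\in W_\sigma$ and $c''\in\cC_\sigma$. The hyperplanes separating $wc$ from $wuc''$ contain $\rho$, while those separating $c'$ from $wc$ do not. So the lengths of $w$ and $u$ add, and $b_{g(\rho)}b_u$ has leading term $\Gamma(c',wuc'')\,wu$. As $\rho$, $u$ and $c''$ vary, $wuc''$ runs once through the chambers $d$ with $\dot d\in\cC_\sigma$. By Lemma \ref{lem:basis}, these products form a right $B$-basis of $e_{c'}\cS e_\sigma$. The proof for left modules is symmetric.
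\end{proof}

\begin{proposition}\label{prop:cell}
If every $\cS_\sigma$ has finite global dimension, then so does $\cS$.
\end{proposition}

\begin{proof}
Orient the faces $\tW$-equivariantly. Consider the complex of bimodules
\[
K_j=\bigoplus_{\sigma\subseteq\overline\alc,\ \dim\sigma=j}\cS e_\sigma\otimes_{\cS_\sigma}e_\sigma\cS .
\]
Its differential is the signed sum of the natural maps to the facets of $\sigma$, and multiplication gives an augmentation $K_0\to\cS$. We claim that this is a resolution of $\cS$.

By Lemma \ref{lem:gate}, $e_{c'}K_j$ is the direct sum, over all $j$-dimensional faces $\rho$ of $\RR^n$, of the spaces $b_d\otimes e_{\dot d}\cS$ with $d=g(\rho)$. Order the chambers first by the number of root hyperplanes separating them from $c'$, and then by the total number of such hyperplanes.

Let $\rho'$ be a facet of $\rho$, and $d=g(\rho)$. If $g(\rho')=d$, the corresponding part of the differential is $\pm1$ from the summand of $\rho$ to that of $\rho'$. Otherwise, $g(\rho')$ precedes $d$. In the basis from the proof of Lemma \ref{lem:gate}, $b_d$ is a product $b_{g(\rho')}b_u$ plus terms of smaller length. So this part of the differential lands in summands whose gates precede $d$.

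We have thus filtered $e_{c'}K$ by subcomplexes. The graded piece belonging to $d$ is $e_{\dot d}\cS$ tensored with the cellular chain complex on the faces with gate $d$. These are the faces of the polytope $\overline d$ that lie in no facet visible from $c'$. If $d\ne c'$, the union of the visible facets is contractible, so this relative chain complex is acyclic. If $d=c'$, it is the chain complex of $\overline d$. So the homology of $e_{c'}K$ is $e_{c'}\cS$ in degree zero, as claimed.

The resolution consists of projective right $\cS$-modules, so it stays exact when tensored with a left module $V$. This resolves $V$ by sums of the modules $\cS e_\sigma\otimes_{\cS_\sigma}e_\sigma V$. Induction is exact and preserves projectives, so the projective dimension of $V$ is at most $n+\max_\sigma\operatorname{gl.dim}\cS_\sigma$.
\end{proof}

\subsection{Global Dimension}

Recall from \cite{Ari} that the Hecke algebra of type $C_n$ with parameters $(t,\kappa)$ is semi-simple if and only if $\prod_{j=1}^n(1+t^2+\dots+t^{2j-2})\prod_{|j|<n}(1+\kappa^2t^{2j})\ne0$. So \eqref{eq:star} says that this holds for each of the four values $\kappa=\kappa_i$. For type $\GL_n$, the analogue of the first implication below is in \cite[\S3.1]{VV}.

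\begin{proposition}\label{prop:glH}
The following are equivalent:
\begin{enumerate}
\item the inequality \eqref{eq:star} holds;
\item $\cH$ has finite global dimension;
\item for each finitely generated $\cH$-module $V$, we have $\Ext^i_\cH(V,V)=0$ for $i\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and apply Proposition \ref{prop:cell} with $\phi=\phi^*$. The algebra $\cS_\sigma=\bigoplus_{w\in W_\sigma}BT_w$ is a tensor product of affine Hecke algebras in their Bernstein presentations. Each factor has rank $m\le n$. It is of type $\GL_m$ with parameter $t$, or of type $\widetilde C_m$ with parameters $(k_0,t,u_0)$ or $(k_n,t,u_n)$.

By \cite{Lus}, $\cS_\sigma=H'\rtimes\ZZ^r$, where $H'$ is the Iwahori--Hecke algebra of a product of affine Weyl groups. By (i), the finite parabolic subalgebras of $H'$ are semi-simple. The proof of Proposition \ref{prop:cell} applies to $H'$, with $\kk$ in place of $B$ and $T_w$ in place of $b_w$ (cf.\ \cite{OS}). So $H'$ has finite global dimension. Each crossed product with $\ZZ$ raises it by at most one, and (ii) follows.

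Clearly (ii) implies (iii). Assume (iii). The PBW property gives $\cH=H^X\otimes_{H_n}H^Y$, where $H^X=BH_n$ and $H^Y=\langle T_0,\dots,T_n\rangle$. The parabolic subalgebra $H_n$ is a bimodule direct summand of $H^Y$. By duality, it is one of $H^X$, and hence of $\cH$. Let $V_0$ be the sum of the simple $H_n$-modules, and $V=\cH\otimes_{H_n}V_0$. Then $\Ext^i_{H_n}(V_0,V_0)$ is a direct summand of $\Ext^i_{H_n}(V_0,V)=\Ext^i_\cH(V,V)$. So $H_n$ has finite global dimension. It is a symmetric algebra, so it is semi-simple.

This gives the factors of \eqref{eq:star} that involve only $t$ and $k_n$. Duality and the flip permute the four $\kappa_i$ transitively, up to inverting all parameters, so we get (i).
\end{proof}

\begin{theorem}\label{thm:glS}
The algebra $\cS$ of Definition \ref{def:S} has finite global dimension over every field, for all values of $q^{1/2}$ and $\bt$.
\end{theorem}

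\begin{proof}
Let $\KK$ be an algebraic closure of $\kk(z)$. Fix compatible powers $z^r$ for $r\in\mathbb Q$, and an extension of the $z$-adic valuation. Define new parameters in $\KK$ by multiplying $q^{1/2},t,k_n,u_n,k_0,u_0$ by $z^{r/2}$, where respectively
\[
r=1,\quad\phi_0,\quad\phi_1+\phi_2,\quad\phi_1-\phi_2,\quad\phi_3+\phi_4-1,\quad\phi_3-\phi_4 .
\]
This multiplies $q$ by $z$, and $a_j$ by $z^{\phi_j}$. Let $\cS'$ and $\cH'$ be the algebras over $\KK$ with the new parameters. If $x\in(\KK^\times)^n$ has valuation $\eta\in\mathbb Q^n$ then, for the new parameters, $e^\mu(x)$ has valuation $\mu(\eta,\phi)$.

\emph{Step 1: $\cS'$ has finite global dimension.} The new $t^2$ has valuation $\varepsilon$, and each new $\kappa_i^2$ has valuation $3n\varepsilon$ or $-n\varepsilon$. So \eqref{eq:star} holds, and $\cH'=e_0\cS'e_0$ has finite global dimension. It suffices to show that $\cS'e_0\cS'$ contains every $e_c$, for then $\cS'$ is Morita equivalent to $\cH'$.

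For $w\in\tW$, multiply $\Phi(c,wc_0)w\in\cH(c,c_0)$ by $w^{-1}\Phi(wc_0,c)\in\cH(c_0,c)$. This shows that the ideal contains $h_we_c$, where $h_w$ is the product of the $1-e^\chi$ over the weights separating $c$ from $wc_0$. Let $x\in(\KK^\times)^n$ have valuation $\eta$. All weights with $e^\chi(x)=1$ vanish at $(\eta,\phi)$, so their hyperplanes cut $\RR^n$ into open cones. The cone containing $c$ also contains a lattice translate $wc_0$, and then $h_w(x)\ne0$. By the Nullstellensatz, the $h_w$ generate the unit ideal of $B_\KK$, as required.

\emph{Step 2: $\cS_\sigma\otimes\KK\cong\cS'_\sigma$ for every face $\sigma$.} Choose a rational point $\eta\in\sigma$, and substitute $X_i\mapsto z^{-\eta_i}X_i$. This sends the old $e^\mu$ to $z^{-\mu(\eta,\phi)}$ times the new $e^\mu$. So it is $W_\sigma$-equivariant, and it matches the old and new $e^\mu$ for all roots and weights $\mu$ vanishing on $\sigma$. Only these occur in the basis elements of $\cS_\sigma$ built in Lemma \ref{lem:basis}. The substitution is thus an isomorphism.

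\emph{Step 3: $\cS_\sigma$ has finite global dimension.} The algebra $\cS_\sigma$ is finite over its finitely generated central subalgebra $B^{W_\sigma}$. So its simple modules are finite-dimensional, and its global dimension is the supremum of their projective dimensions. Let $V_0$ be simple. By Step 2, $V_1=V_0\otimes\KK$ is an $\cS'_\sigma$-module, on which the joint eigenvalues of $X_1,\dots,X_n$ have valuation $\eta$. Put
\[
V=e_\sigma\cS'e_\sigma\otimes_{\cS'_\sigma}V_1 .
\]
By Lemma \ref{lem:gate}, both induction to $\cS'$ and restriction back to $\cS'_\sigma$ are exact and preserve projectives. So the projective dimension of $V$ is at most $\operatorname{gl.dim}\cS'$.

The same lemma decomposes $V$ into finite-dimensional spaces $b_{g(\rho)}\otimes e_cV_1$. These are indexed by $c'\in\cC_\sigma$ and $\rho=w\sigma$, where $g(\rho)=wc$. The spaces with $\rho=\sigma$ make up the submodule $V_1$. Filter $V$ by the length of $w$. An element $h\in B_\KK$ preserves this filtration, and acts on the graded piece indexed by $\rho$ as $w^{-1}(h)$. So the joint eigenvalues on this piece have valuation $w\eta$, which differs from $\eta$ if $\rho\ne\sigma$.

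The points of valuation $\eta$ form a $W_\sigma$-stable set. Hence the central subalgebra $B_\KK^{W_\sigma}$, which acts locally finitely on $V$, has disjoint spectra on $V_1$ and $V/V_1$. Thus $V_1$ is a direct summand of $V$. The projective dimension of $V_1$, and therefore that of $V_0$, is at most $\operatorname{gl.dim}\cS'$.

The theorem now follows from Proposition \ref{prop:cell}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}(iv) and \ref{thm:S}}\label{ss:end}

Let $\kk$ be a field over $R_\xi$. By Lemma \ref{lem:smooth}, Proposition \ref{prop:proj} and \S\ref{ss:proof}, the variety $\tM_\bbt$ satisfies the hypotheses of Theorem \ref{thm:BK}. So Theorem \ref{thm:S} follows from Proposition \ref{prop:azumaya}, Theorem \ref{thm:glS} and \eqref{eq:split}.

If \eqref{eq:star} holds, the same argument applies to $\cA$, by Proposition \ref{prop:glH}. Conversely, on a smooth variety, any two objects of $D^b(\coh(\tM_\bbt,\cA))$ have only finitely many non-zero $\Ext$ groups. If $R\Gamma$ is an equivalence, this gives Proposition \ref{prop:glH}(iii), and hence \eqref{eq:star}. \qed

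\subsection{Applications}

The first application concerns only the character varieties.

\begin{corollary}
Over any field and for any $\bt$, the scheme $\cM_\bt$ is a normal irreducible Gorenstein variety of dimension $2n$, and $\tM_\bt\to\cM_\bt$ is a crepant resolution. The resolutions given by different generic stability conditions are all derived equivalent.
\end{corollary}

\begin{proof}
The morphism $f:\tM_\bt\to\cM_\bt$ is projective, and is an isomorphism on $U_\kk$. Its source is smooth and irreducible with trivial canonical bundle, and $Rf_*\cO=\cO$ by \eqref{eq:O}. So $\cM_\bt$ is normal, and its dualising complex is $\cO[2n]$ by Grothendieck duality. The last claim holds because $\cS$ does not depend on the stability condition.
\end{proof}

The second extends the classification of irreducible modules in \cite[Corollary 6.3]{CR} to an explicit Zariski-open set of parameters.

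\begin{corollary}
Let $\kk$ be an algebraically closed field, and let $q$ have order $\ell$. Suppose that
\[
a_0^{\ell j}\ne1\quad(1\le j\le n),\qquad (a_0^ja_ra_s^{\pm1})^\ell\ne1\quad(|j|<n,\ 1\le r<s\le4).
\]
Then $\cM_\bbt$ is smooth, and $\cH_{q,\bt}$ is an Azumaya algebra over it. Its irreducible modules have dimension $\ell^n2^nn!$, and are in bijection with the points of $\cM_\bbt$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that every point of $\cR_\bbt$ is a simple module, for then $\tM_\bbt=\cM_\bbt$. For the parameters $\bbt$, we have $\mathbf q^{\mathbf d}=a_0^\ell$. The entries of $\mathbf q$ at the vertices $0,1,2,3$ are the $\ell$-th powers of $a_1a_3$, $(a_3a_4)^{-1}$, $a_4/a_3$ and $a_2/a_1$. So for a root $\alpha$ of the $D_4$ diagram on these vertices, $\mathbf q^\alpha$ has the form $(a_ra_s^{\pm1})^{\pm\ell}$.

A non-simple module has a composition factor of dimension $\beta$ with $\beta_\infty=0$. Here $\mathbf q^\beta=1$, and $\mathsf p(\beta)\ge0$ by \eqref{eq:ext}. Thus $\beta=j\mathbf d$ or $\beta=\alpha+j\mathbf d$, where $j=\beta_4\le n$. The hypotheses leave only $\beta=\alpha+n\mathbf d$. There is room for just one such factor, so the remaining factor has dimension $\mathbf1_\infty-\alpha$. But $\mathsf p(\mathbf1_\infty-\alpha)=-1$ by \eqref{eq:p}, which is impossible.
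\end{proof}

\end{document}
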